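\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Om}{\Omega}
\newcommand{\var}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\del}{\partial}
\DeclareMathOperator{\dv}{div}
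\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}

\title[Exponential stabilization by charge feedback]{Exponential stabilization of steady ideal flows by localized charge feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which steady flows of an ideal incompressible fluid can be exponentially stabilized by acting on the charge of its particles in a static magnetic field. The fluid fills a compact domain in dimension two or three, and the control is one scalar function supported in an open set $O$. Stabilization is possible if, and only if, every streamline meets $O$ and the velocity gradient has distinct non-zero eigenvalues at each stagnation point. In that case a generic field admits, for any prescribed rate, a bounded linear feedback under which small $H^s$ perturbations of velocity and charge exist globally and decay at that rate.

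With a time-periodic electric field the condition at stagnation points is not needed. In particular, when $O$ is the whole domain, every smooth steady Euler flow can be stabilized.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The stabilization problem for charged fluids}
The basic control problem of plasma confinement is to hold a fluid near an unstable equilibrium by electromagnetic means. Hochgerner \cite{H21} formulated a model of this problem: an ideal incompressible fluid of charged particles moves in an external magnetic field, and a control force acts on the charge. The question is which steady flows can be stabilized in this way, and by which fields.

This paper answers the question for exponential stabilization, in dimensions two and three. No symmetry of the flow and no information on its spectrum are required, and the control may be confined to a part of the domain.

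\subsection{Earlier work}
The approach of \cite{H21} is the method of controlled Hamiltonians (\cite{BLM01}). The feedback is chosen so that the closed loop is again a Lie-Poisson system, to which Arnold's stability criterion \cite{A66} is applied. This gives Lyapunov stability of a planar shear flow, with a control acting at every point. The matching theory is developed in \cite{H20}. In \cite{H23} dissipation is added and a planar shear flow of Hall magnetohydrodynamics is stabilized, again in the sense of Lyapunov. Asymptotic stability of the fluid is not obtained in these works.

For the Euler equations with boundary controls, exact controllability is due to Coron \cite{C96} and Glass \cite{G00}. These results do not provide feedback laws. Stabilizing feedbacks were constructed for a planar fluid at rest in \cite{C99,G05}, and uniform flow in a strip is treated in \cite{N13}. For viscous fluids general steady states can be stabilized (e.g.\ \cite{B03}), and a single localized scalar control can suffice for approximate controllability (\cite{NR24}). The viscous stabilization theory rests on smoothing and on the finite number of unstable modes. Both fail for ideal flow, where short wave instabilities are common (\cite{FV91,LH91}) and the nonlinearity loses a derivative. We know of no earlier exponential stabilization theorem for general steady Euler flows by localized controls, even with a vector-valued force.

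\subsection{The controlled equations}
Let $n\in\{2,3\}$. Let $M$ be a compact connected domain with smooth, possibly empty, boundary in $\R^n$ or in a quotient of $\R^n$ by a discrete group of translations. Vectors and one-forms are identified by the Euclidean metric. The external field consists of a static magnetic potential $A\in C^\infty(M,\R^n)$ and an electric potential $V\in C^\infty(\R/2\pi\mathbb Z\times M)$. The velocity $u$ is divergence free and tangent to $\del M$, and together with the charge $q$ it satisfies
\begin{equation}\label{e:sys}
\begin{aligned}
 \dot u+\nabla_uu+\nabla p&=q\,(u\times B-\nabla V)-fA,\\
 \dot q+\nabla_uq&=f.
\end{aligned}
\end{equation}
Here $(u\times B)_i=\sum_ju_j(\del_iA_j-\del_jA_i)$, and the scalar $f$ is the control.

\begin{remark}[The reaction term]
For $V=0$ the momentum $\nu=[u+qA]$, taken modulo exact forms, obeys $\dot\nu+L_u\nu=[q\,d(A\cdot u)]$. Thus \eqref{e:sys} is the forced Lie-Poisson system of \cite[Section~3]{H21} with gauge group $S^1$, where the force on the charge is written $-F$ instead of $f$. The term $-fA$ is the reaction to this force, like the torque which a driven rotor exerts on a satellite. Without it and with $V=0$, kinetic energy would be conserved for every control, which rules out asymptotic stabilization. Theorem~\ref{thm:B} allows $A=0$, and then the fluid is driven by the Coulomb force alone.
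\end{remark}

\subsection{Feedback control}
Fix a smooth steady Euler flow $u_e$ on $M$, a relatively open set $O\subset M$ and an integer $s\ge3$. Let $S=(\del_ju_{e,i})_{ij}$ be the velocity gradient and $Z=\{u_e=0\}$. The perturbation $w=(v,q)=(u-u_e,q)$ is measured in $\cH=H^s_\sigma\times H^s$, where $H^s_\sigma$ consists of the divergence free $H^s$ fields tangent to $\del M$.

\begin{definition}
The pair $(A,V)$ is \emph{stabilizing} if there is a compact set $K\subset O$ with the following property. For every $\lam>0$ there are constants $C,\eps>0$ and a continuous $2\pi$-periodic family of bounded linear operators $F(t):\cH\to H^s$, constant in $t$ if $V=0$, such that:
\begin{enumerate}[(i)]
\item $F(t)w$ is supported in $K$ for all $t$ and $w$;
\item for $t_0\in\R$ and $\|w_0\|_s\le\eps$, system \eqref{e:sys} with $f=F(t)w$ has a unique solution $w\in C([t_0,\infty),\cH)$ with $w(t_0)=w_0$, and
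\begin{equation}\label{e:decay}
 \|w(t)\|_s\le Ce^{-\lam(t-t_0)}\|w_0\|_s .
\end{equation}
\end{enumerate}
\end{definition}

Two conditions on the flow enter. A stagnation point counts as a streamline, and so do the orbits in $\del M$.
\begin{itemize}
\item[(G)] Every streamline of $u_e$ meets $O$.
\item[(Z)] At every $x\in Z$ the $n$ complex eigenvalues of $S(x)$ are distinct and non-zero.
\end{itemize}

\begin{theorem}[Static magnetic field]\label{thm:A}
Let $V=0$. The following are equivalent.
\begin{enumerate}[\upshape(1)]
\item Conditions \textup{(G)} and \textup{(Z)} hold.
\item The pair $(A,0)$ is stabilizing for all $A$ in an open and dense subset of $C^\infty(M,\R^n)$.
\item There are a potential $A$, a compact set $K\subset O$ and $C,\lam,\eps>0$ such that, whenever $\|w_0\|_s\le\eps$, some control $f\in C([0,\infty),H^s)$ supported in $K$ yields a solution $w\in C([0,\infty),\cH)$ which starts at $w_0$ and satisfies \eqref{e:decay} with $t_0=0$.
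\end{enumerate}
If they hold, every $A$ can be made stabilizing by an arbitrarily $C^\infty$-small modification supported in $O$.
\end{theorem}

\begin{theorem}[Alternating electric field]\label{thm:B}
Let $A$ be arbitrary. If \textup{(G)} holds, then $(A,V)$ is stabilizing for all $V$ in an open and dense subset of $C^\infty(\R/2\pi\mathbb Z\times M)$, and $V$ may be chosen with support in $\R/2\pi\mathbb Z\times O$. If \textup{(G)} fails, no $V$ makes $(A,V)$ stabilizing.
\end{theorem}

The same field serves for all rates $\lam$, and the feedback is given by formula \eqref{e:F}. The results are local near $u_e$, and the feedback uses the full state. The closed loop is not Hamiltonian, as is unavoidable for a decay estimate.

\subsection{Method}
In the linearized momentum equation the charge pushes the fluid essentially in the single direction $\nabla h$, where $h=A\cdot u_e-V$. If $h$ carries a fine ripple, a moving particle sees this direction change rapidly, and a charge oscillating in step with the ripple produces any desired mean force. A particle at a stagnation point does not move through the ripple. There only the linearized flow turns $\nabla h$, and (Z) is the resulting Kalman rank condition.

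Several of the ideas are classical. Condition (G) is the analogue of the geometric control condition of \cite{BLR92}. We first use a fictitious vector force and then eliminate it, a strategy used in \cite{CL14}; here the elimination is by averaging, in the spirit of \cite{AS06}, and loses no derivatives. The feedback is the Gramian feedback of Slemrod \cite{S74}. To apply it to the nonlinear equation we show that it is Lipschitz in the Lagrangian picture of Ebin and Marsden \cite{EM70}. The necessity of (Z) is proved with wave packets as in \cite{FV91,LH91}.

\subsection{Structure of the paper}
Section~\ref{sec:lin} sets up the linearized system. Section~\ref{sec:uc} proves unique continuation along streamlines, and Section~\ref{sec:con} proves exact controllability of the linearized system for a dense set of fields. Section~\ref{sec:fb} constructs the feedback and treats the nonlinear closed loop. Section~\ref{sec:nec} shows that the conditions are necessary and completes the proofs of the theorems. Examples are in Section~\ref{sec:ex}.

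\section{The linearized system}\label{sec:lin}

\subsection{Notation}
We write $\|w\|_k^2=\sum_{|\alpha|\le k}\|\del^\alpha w\|_{L^2}^2$, and $\langle\cdot,\cdot\rangle$ is the $L^2$ pairing. Let $\cQ$ be the $L^2$-orthogonal projection onto gradients and $\cP=1-\cQ$ the Leray projection. Both are bounded on each $H^k$, $k\ge0$, and $H^k_\sigma=\cP H^k$. We use elliptic regularity for the Neumann problem and the estimate
\begin{equation}\label{e:divcurl}
 \|v\|_{k+1}\le C(\|\curl v\|_k+\|v\|_0),\qquad v\in L^2_\sigma .
\end{equation}
An operator is \emph{smoothing} if it is bounded from $H^k$ to $H^{k+1}$ for every $k\ge 0$. We write $T\equiv T'$ if $T-T'$ is smoothing.

Let $\var_t$ be the flow of $u_e$, and put
\[
 D=\nabla_{u_e},\qquad \Om=S-S^\top,\qquad \Gamma_\eta w=w\circ\eta,\qquad \Gamma_t=\Gamma_{\var_t}.
\]
The pull-back of one-forms, $\var_t^*m=(d\var_t)^\top\Gamma_tm$, is generated by $L=D+S^\top$. It preserves gradients, so $\cP L\cP=\cP L$.

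\begin{lemma}\label{lem:P}
\begin{enumerate}[\upshape(1)]
\item $\cP D\cQ=-\cP S^\top\cQ$ and $\cQ D\cP=\cQ S\cP$. Hence $[D,\cP]=\cQ S\cP+\cP S^\top\cQ$.
\item $[\cP,\chi]\equiv0$ for every $\chi\in C^\infty(M)$.
\item If $n=2$ then $\cP\Om\cP\equiv0$. If $n=3$ then $S\curl u_e=0$ on $Z$, so \textup{(Z)} implies $\Om=0$ on $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first identity in (1) is $\cP L\cQ=0$, and the second is its adjoint. For (2) write $[\cP,\chi]=\cP\chi\cQ-\cQ\chi\cP$. We have $\cP(\chi\nabla p)=-\cP(p\nabla\chi)$, while $\cQ\chi\cP w=\nabla p'$ with $\Delta p'=\nabla\chi\cdot\cP w$ and zero Neumann data. For (3), if $n=2$ and $\dv v=0$ then $\curl(\Om v)=\nabla_v\curl u_e$, and \eqref{e:divcurl} applies. If $n=3$, evaluate the vorticity equation $D\curl u_e=S\curl u_e$ on $Z$.
\end{proof}

\subsection{The linearized Euler flow}
Put $R=(1-2\cP)S$. The operator $-D+R$ generates a group $U(t)$ on each $H^k$. This group preserves $H^k_\sigma$, because $-D+S$ generates the push-forward of vector fields and $\cP S$ maps into $H^k_\sigma$. By Lemma~\ref{lem:P}(1), on $H^k_\sigma$ its generator is the linearized Euler operator
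\[
 -D+R=-\cP(D+S)=-\cP(L+\Om).
\]

\begin{lemma}\label{lem:U}
Let $\mathfrak A$ be the algebra generated by $\cP$ and the multiplications by smooth matrices.
\begin{enumerate}[\upshape(1)]
\item For $T\in\mathfrak A$ the operators $U(-t)T\Gamma_{-t}$ and $\Gamma_tTU(t)$ are smooth functions of $t$ in the operator norm of each $H^k$.
\item For $\chi\in C^\infty(M)$ we have $U(-t)(\chi\circ\var_{-t})U(t)\equiv\chi$, with bounds locally uniform in $t$.
\item $U(-t)\cP=\cP\var_t^*+\int_0^tU(-\tau)\cP\Om\cP\var_{t-\tau}^*\,d\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
The derivatives in (1) have the same form, with $T$ replaced by $[D,T]-RT$ and $[D,T]+TR$ respectively. These lie in $\mathfrak A$ by Lemma~\ref{lem:P}(1). The derivative of the left side of (2) is $U(-t)[\chi\circ\var_{-t},R]U(t)$, which is smoothing by Lemma~\ref{lem:P}(2). For (3), differentiate $U(-\tau)\cP\var^*_{t-\tau}$ in $\tau$.
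\end{proof}

\subsection{Momentum formulation}
By Lemma~\ref{lem:P}(1), system \eqref{e:sys} is equivalent to
\begin{equation}\label{e:nl}
 \dot w+\nabla_uw=\cK(t)w+\cB f+\cN(w),
\end{equation}
where
\begin{gather*}
 \cK(t)w=\big(Rv+\cP(q(u_e\times B-\nabla V)),\,0\big),\qquad \cB f=\big(-\cP(fA),\,f\big),\\
 \cN(w)=\big(\cQ\nabla_vv+\cP(q\,v\times B),\,0\big).
\end{gather*}
Its linearization is
\begin{equation}\label{e:lin}
 \dot w+Dw=\cK(t)w+\cB f .
\end{equation}
Let $\cU(t,\tau)$ be the evolution operator of $-D+\cK(t)$ on $H^s(M,\R^{n+1})$. It preserves $\cH$.

Put $h=A\cdot u_e-V$. Since $LA=\nabla(A\cdot u_e)-u_e\times B$, solutions of \eqref{e:lin} in $\cH$ satisfy
\begin{equation}\label{e:mom}
 \cP\big((\del_t+L)(v+qA)+\Om v-q\nabla h\big)=0 .
\end{equation}
The control has dropped out. Hence $m=v+\cP(qA)$ obeys
\begin{equation}\label{e:m}
 \dot m=(-D+R)m+\cC q,\qquad \cC q:=\cP(q\nabla h)+\cP\Om\cP(qA).
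\end{equation}

\begin{definition}
The pair $(A,V)$ is \emph{controllable} if there are $t_1>0$ and $\kappa\in C_c^\infty(O)$ such that
\begin{equation}\label{e:onto}
 L^2(-t_1,t_1;H^s)\to\cH,\qquad f\mapsto\int_{-t_1}^{t_1}\cU(0,t)\cB(\kappa f(t))\,dt
\end{equation}
is surjective.
\end{definition}

Functions in $C^\infty_c(O)$ need not vanish on $O\cap\del M$. The operator \eqref{e:onto} depends continuously on $(A,V)$, and surjective operators between Hilbert spaces form an open set. Therefore controllability is an open condition.

\subsection{A norm for error terms}
The error terms below contain rapidly oscillating coefficients, and their $H^s$ operator norms are large. For an operator $T$ which is bounded on $L^2$ and on $H^s$, let $\|T\|_\delta$ be its operator norm with respect to $\|w\|_0+\delta\|w\|_s$, and put
\[
 \|T\|_*=\limsup_{\delta\to0}\|T\|_\delta .
\]
This quantity is subadditive and submultiplicative, and at most the larger of the operator norms on $L^2$ and $H^s$. By Fatou's lemma, $\|\int_IT(t)\,dt\|_*\le|I|\sup_I\|T(t)\|_*$ for strongly continuous families on a compact interval $I$. If $\|T\|_*<1$, then $1+T$ is invertible on $H^s$, or on $H^s_\sigma$ when $T$ acts on that space.

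If $\|Tw\|_0\le c\|w\|_0$ and $\|Tw\|_s\le c\|w\|_s+C\|w\|_{s-1}$, interpolation gives $\|T\|_*\le c$, whatever $C$ is. In particular,
\begin{equation}\label{e:star}
 \|a\|_*\le\sup|a|,\qquad \|T\|_*\le\|T\|_{L^2\to L^2},
\end{equation}
for multiplication by a smooth matrix $a$ and for smoothing $T$.

\section{Unique continuation along streamlines}\label{sec:uc}

\begin{proposition}\label{prop:dense}
Assume \textup{(G)}, and let $O'\subset O$ be open and of full measure in $O$. Then the fields
\[
 \int_\R U(-t)\cP g(t)\,dt,\qquad g\in C_c^\infty(\R\times O',\R^n),
\]
are dense in $L^2_\sigma$.
\end{proposition}

\begin{proof}
Let $z_0\in L^2_\sigma$ be orthogonal to all these fields, and put $z(t)=U(-t)^*z_0$, with the adjoint taken in $L^2_\sigma$. Then $z(t)=0$ on $O$ for all $t\in\R$, and $\|z(t)\|_0\le Ce^{c|t|}$. By Lemma~\ref{lem:P}(1) the adjoint of the generator is $\cP(D-S^\top)=D-S+\cP\Om$. Thus, in the interior $M^\circ$,
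\begin{equation}\label{e:adj}
 (\del_t+D)z=S^\top z+\nabla p,\qquad \nabla p=\cQ\Om z,\qquad \Delta p=\dv(\Om z).
\end{equation}
Let $W$ be the largest open subset of $M^\circ$ on which $z(t)$ vanishes for all $t$. We show that $W$ is invariant under $\var_t$. Then (G) gives $W=M^\circ$ and $z_0=0$.

We use Bony's theorem \cite{B69}: a closed subset of an open set is invariant under a smooth vector field if, whenever a ball in its complement touches it, the field is tangent to the sphere at the point of contact. So let $W_0=\{|x-x_1|<r\}\subset W$, and let $y\in\del W_0\cap M^\circ$ be a point where $u_e$ is not tangent to $\del W_0$. It suffices to prove $y\in W$.

By \eqref{e:adj}, $\nabla p=0$ on $W_0$. Normalize $p$ to vanish there, so that $\|p(t)\|_1\le Ce^{c|t|}$. Put $\psi=r^2-|x-x_1|^2-|x-y|^2$. Choose a small ball $W_1$ about $y$, with closure in $M^\circ$, such that $D\psi\ne0$ on $\overline W_1$. Let $\Phi=e^{\gamma\psi}$ be the weight of Lemma~\ref{lem:carl}, and let $\chi\in C_c^\infty(W_1)$ equal $1$ near $y$. Outside $W_0$ we have $\psi\le-|x-y|^2$. Hence there is $d>0$ with $\Phi\le1-d$ on $\supp\nabla\chi\setminus W_0$, whereas $\Phi(y)=1$.

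For large $\tau$ let $|\cdot|_\tau$ be the norm of $L^2(\R\times W_1,e^{2\tau\Phi-2(c+1)|t|}\,dt\,dx)$. The first equation in \eqref{e:adj} gives
\[
 (\del_t+D)(\chi z)=S^\top\chi z+\nabla(\chi p)+zD\chi-p\nabla\chi .
\]
Multiply by $\chi z$ and the weight, and integrate by parts; this is justified by mollification. Since $D\Phi$ has a fixed strict sign,
\[
 \tau|\chi z|_\tau\le C|\chi z|_\tau+C|\nabla(\chi p)|_\tau+Ce^{\tau(1-d)} .
\]
The last equation in \eqref{e:adj} gives
\[
 \Delta(\chi p)=\dv(\Om\chi z)+2\nabla\chi\cdot\nabla p+p\Delta\chi-\nabla\chi\cdot\Om z .
\]
Applying Lemma~\ref{lem:carl} at each time, we obtain
\[
 |\nabla(\chi p)|_\tau\le C\tau^{1/2}|\chi z|_\tau+Ce^{\tau(1-d)} .
\]
Therefore $|\chi z|_\tau\le Ce^{\tau(1-d)}$ for all large $\tau$. It follows that $\chi z=0$ where $\Phi>1-d$, and so $y\in W$.
\end{proof}

\section{Controllability of the linearized system}\label{sec:con}

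Assume (G). Fix a pair $(A_0,V_0)$, with associated $h_0$ and $\cC_0$. Two cases are treated together.
\begin{itemize}
\item[(I)] Condition (Z) holds, $V_0=0$, and $S(x)^\top A_0(x)$ is a cyclic vector for $S(x)^\top$ at every $x\in Z$. Here $Z$ is a finite subset of $O$, and we put $O'=O\setminus Z$.
\item[(II)] No further assumption is made, and $O'=O$.
\end{itemize}

A family of linear operators $X(t)$, from $L^2_\sigma$ to functions or vector fields, is \emph{admissible in} $O'$ if the following hold. All $X(\cdot)w$ are supported in a fixed compact subset of $\R\times O'$, and $\Gamma_tX(t)$ is smooth in $t$ in the operator norms of $L^2$ and $H^s$. Admissibility in $O$ is defined in the same way. Multiplication by a smooth function of $(t,x)$ preserves admissibility.

We need a partition of unity adapted to the flow. Let $\chi_0\in C^\infty(M)$, and suppose that every streamline through $\supp\chi_0$ meets a given open set. Each point of $\supp\chi_0$ has a neighbourhood which stays in that set during some time interval. By compactness there are finitely many $\chi_j\in C^\infty(M)$ and $\beta_j\in C_c^\infty(\R)$ such that
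\begin{equation}\label{e:rho}
 \sum_j\chi_j=\chi_0,\qquad\int\beta_j=1,\qquad \rho(t):=\sum_j\beta_j(t)\,\chi_j\circ\var_{-t}
\end{equation}
is supported in a compact subset of the product of $\R$ with that set.

\subsection{Control with an auxiliary force}

\begin{proposition}\label{prop:aux}
There are a scalar family $q_0(t)$, admissible in $O$, and a vector-valued family $g(t)$, admissible in $O'$, such that on $L^2_\sigma$
\[
 \int_\R U(-t)\big(\cC_0q_0(t)+\cP g(t)\big)\,dt=1+E,\qquad\|E\|_*\le\tfrac12 .
\]
In case \textup{(II)}, $q_0=0$.
\end{proposition}

\begin{proof}
\emph{Step 1: stagnation points.} In case (II), or if $Z$ is empty, put $q_0=0$, $\chi=0$ and $E_1=0$. Otherwise let $\xi_t=\var_t^*\nabla h_0$. For $x\in Z$,
\[
 \xi_t(x)=e^{tS(x)^\top}S(x)^\top A_0(x).
\]
By cyclicity these vectors span $\R^n$ as $t$ runs through any interval. Fix $\beta\in C_c^\infty(0,1)$ with $\beta\ge0$ and $\beta\not\equiv0$. Then $G=\int\beta(t)\xi_t\xi_t^\top dt$ is positive definite near $Z$. For small $r>0$ let $0\le\chi\le1$ be smooth, equal to $1$ near $Z$, and supported within distance $r$ of $Z$. Define
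\[
 q_0(t)w=\beta(t)\,\Gamma_{-t}(\xi_t\cdot\chi G^{-1}w).
\]
This family is admissible in $O$, and $\int\var_t^*\big((q_0(t)w)\nabla h_0\big)dt=\chi w$. Lemma~\ref{lem:U}(3) therefore gives
\[
 \int U(-t)\cC_0q_0(t)\,dt=\cP\chi+\int_0^1U(-\tau)\cP\Om\cP\,Y(\tau)\,d\tau,
\]
where
\[
 Y(\tau)w=(q_0(\tau)w)A_0+\int_\tau^1\var^*_{t-\tau}\big((q_0(t)w)\nabla h_0\big)\,dt .
\]
By \eqref{e:star}, $\|Y(\tau)\|_*\le C$ with $C$ independent of $r$. Moreover $Y(\tau)w$ is supported within distance $Cr$ of $Z$.

If $n=2$, the integral over $\tau$ is smoothing by Lemma~\ref{lem:P}(3), and we put $E_1=0$. If $n=3$, choose a smooth $0\le\tilde\chi\le1$ which equals $1$ on these supports and is supported within distance $2Cr$ of $Z$. By Lemma~\ref{lem:P}(2) the integral differs by a smoothing operator from
\[
 E_1=\int_0^1U(-\tau)\cP\,\tilde\chi\Om\,\cP\,Y(\tau)\,d\tau .
\]
Since $\Om=0$ on $Z$, we have $\|E_1\|_*=O(r)$. Fix $r$ so that $\|E_1\|_*\le\frac14$. In all cases
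\[
 \int U(-t)\cC_0q_0(t)\,dt\equiv\cP\chi+E_1 .
\]

\emph{Step 2: the rest of the domain.} Every streamline through $\supp(1-\chi)$ meets $O'$. Take $\rho$ as in \eqref{e:rho}, for $\chi_0=1-\chi$ and the set $O'$. The family $\rho(t)U(t)$ is admissible in $O'$ by Lemma~\ref{lem:U}(1). By Lemmas~\ref{lem:P}(2) and \ref{lem:U}(2), on $L^2_\sigma$,
\[
 \int U(-t)\cP\rho(t)U(t)\,dt\equiv\cP(1-\chi).
\]
The two contributions add up to $1+E_1+E_2$, where $E_2$ is smoothing and hence compact on $L^2_\sigma$.

\emph{Step 3: the compact remainder.} By Proposition~\ref{prop:dense} there are finitely many $e_i\in L^2_\sigma$ and $g_i\in C_c^\infty(\R\times O',\R^n)$ such that
\[
 E_3w=\sum_i\langle w,e_i\rangle\int U(-t)\cP g_i(t)\,dt
\]
satisfies $\|E_2-E_3\|_{L^2\to L^2}\le\frac14$. As $E_3$ is smoothing, \eqref{e:star} gives $\|E_2-E_3\|_*\le\frac14$. Now put $g(t)w=\rho(t)U(t)w-\sum_i\langle w,e_i\rangle g_i(t)$.
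\end{proof}

\subsection{Replacing the force by an oscillating charge}

\begin{proposition}\label{prop:con}
Let $\ell\ge1$. There are controllable pairs $(A_N,V_N)$ which converge to $(A_0,V_0)$ in $C^\ell$ and differ from it only in $O$. In case \textup{(I)}, $V_N=0$. In case \textup{(II)}, $A_N=A_0$.
\end{proposition}

\begin{proof}
\emph{Step 1: the ripple.} Let $K'\subset O'$ be a compact set containing the spatial support of $g$. We choose finitely many $\gamma_j\in C_c^\infty(O')$ with small supports, and vectors $k_j$, such that
\[
 \Sigma=\tfrac12\sum_j\gamma_j^2\,k_jk_j^\top
\]
is positive definite on $K'$. Near $\supp\gamma_j$ we use the phase $\theta_j=k_j\cdot x$ in case (I), and $\theta_j=k_j\cdot x+c_jt$ with $c_j\in\mathbb Z$ in case (II). Write $\dot\theta=(\del_t+D)\theta$. We require
\begin{equation}\label{e:nonres}
 \dot\theta_j>0\ \text{ on }\supp\gamma_j,\qquad \max_{\supp\gamma_j}\dot\theta_j<\min_{\supp\gamma_{j+1}}\dot\theta_{j+1}.
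\end{equation}
In case (I) this is possible because $u_e\neq0$ on $K'$. At each $x\in K'$ the half space $\{k:k\cdot u_e(x)>0\}$ contains a basis. Cover $K'$ by finitely many neighbourhoods on which the same bases work, and then rescale the $k_j$ successively. In case (II) take any local bases and successively large $c_j$.

For $N\in\mathbb N$ put
\[
 \psi_N=N^{-\ell-1}\sum_j\gamma_j\sin(N\theta_j),\qquad \zeta_N=\sum_j\gamma_j\cos(N\theta_j)\,k_j .
\]
Let $A_N=A_0+\psi_Nu_e/|u_e|^2$ and $V_N=0$ in case (I). Let $A_N=A_0$ and $V_N=V_0-\psi_N$ in case (II). Then $(A_N,V_N)\to(A_0,V_0)$ in $C^\ell$ and $h_N=h_0+\psi_N$. In the supremum norm,
\[
 \nabla\psi_N=N^{-\ell}\zeta_N+O(N^{-\ell-1}),\qquad A_N-A_0=O(N^{-\ell-1}).
\]

\emph{Step 2: averaging.} Define
\[
 q_1(t)=\zeta_N\cdot\Sigma^{-1}g(t),\qquad q_N(t)=q_0(t)+N^\ell q_1(t).
\]
The family $q_N$ is admissible in $O$. By \eqref{e:star}, the operator $\cC_N$ of the pair $(A_N,V_N)$ satisfies
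\begin{equation}\label{e:expand}
 \cC_Nq_N=\cC_0q_0+\cP g+N^\ell\cC_0q_1+\cP(\zeta_N\zeta_N^\top-\Sigma)\Sigma^{-1}g+r_N,
\end{equation}
with $\|r_N(t)\|_*=O(1/N)$ uniformly in $t$.

In complex notation, the third and fourth terms are finite sums of terms $N^ae^{\,}\!_{\theta}(t)$ with $a\in\{0,\ell\}$ and
\[
 e_\theta(t)=Te^{iN\theta}X(t).
\]
Here $T\in\{\cP,\cP\Om\cP\}$, and $X$ is an admissible family independent of $N$. Up to sign, the phase $\theta$ is $\theta_j$, or $\theta_j+\theta_l$, or $\theta_j-\theta_l$ with $j\ne l$. The family $X$ contains the factor $\gamma_j$, respectively $\gamma_j\gamma_l$. So $\dot\theta\ne0$ on its support, by \eqref{e:nonres}. With $\Theta=\Gamma_t\theta$,
\[
 \int U(-t)e_\theta(t)\,dt=\int\big(U(-t)T\Gamma_{-t}\big)\,e^{iN\Theta}\,\big(\Gamma_tX(t)\big)\,dt .
\]
Both outer factors are smooth in $t$, by Lemma~\ref{lem:U}(1) and admissibility, and $\del_t\Theta=\Gamma_t\dot\theta\neq0$ on the support. Integrate by parts $\ell+1$ times in $t$, using $e^{iN\Theta}=(iN\del_t\Theta)^{-1}\del_te^{iN\Theta}$. The result is $N^{-\ell-1}$ times a finite sum of integrals of the same form, whose outer factors do not depend on $N$. Since $\|e^{iN\Theta}\|_*\le1$, its $\|\cdot\|_*$ norm is $O(N^{-\ell-1})$.

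Together with \eqref{e:expand} and Proposition~\ref{prop:aux}, this shows
\[
 \Big\|\int U(-t)\cC_Nq_N(t)\,dt-1\Big\|_*\le\tfrac12+O(1/N).
\]
For large $N$ the integral is thus an invertible operator on $H^s_\sigma$. Fix such an $N$.

\emph{Step 3: the full state.} Let $m_1\in H^s_\sigma$. Choose $w$ such that $q(t)=q_N(t)w$ satisfies $\int U(-t)\cC_Nq\,dt=m_1$, and put
\[
 f=(\del_t+D)q=\Gamma_{-t}\del_t\Gamma_tq\in C_c(\R,H^s).
\]
The solution of \eqref{e:lin} which vanishes in the far past has charge $q$. By \eqref{e:m} it equals $(U(t)m_1,0)$ for large $t$. Hence $\int\cU(0,t)\cB f\,dt=(m_1,0)$.

For any $f$, the second component of $\int\cU(0,t)\cB f\,dt$ is $\int\Gamma_tf\,dt$. It equals a given $q_*\in H^s$ for $f=\rho(t)\Gamma_{-t}q_*$, where $\rho$ is as in \eqref{e:rho} for $\chi_0=1$ and the set $O$. So every element of $\cH$ is attained. All controls used are supported in one compact subset of $\R\times O$. This gives $t_1$ and $\kappa$ for which \eqref{e:onto} is surjective.
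\end{proof}

\section{Feedback stabilization}\label{sec:fb}

Let $(A,V)$ be controllable, with $t_1$ and $\kappa$ as in \eqref{e:onto}, and put $\cB_\kappa f=\cB(\kappa f)$. In this section adjoints refer to the $H^s$ inner product $\langle\cdot,\cdot\rangle_s$.

\subsection{The control law}
Let $\lam>0$, $\mu=2\lam$ and $t_2=2t_1+2\pi$. On $H^s(M,\R^{n+1})$ define
\[
 \cG(t)=\int_t^{t+t_2}e^{-2\mu(\tau-t)}\,\cU(t,\tau)\cB_\kappa\cB_\kappa^*\,\cU(t,\tau)^*\,d\tau .
\]
This operator is self-adjoint, maps into $\cH$ and vanishes on $\cH^\perp$. The interval $[t,t+t_2]$ contains a translate of $[-t_1,t_1]$ by a multiple of $2\pi$. By controllability and periodicity, $\cG(t)$ is therefore positive definite on $\cH$, uniformly in $t$.

Let $\Pi(v,q)=(\cP v,q)$. The operator $(1-\Pi)^*(1-\Pi)$ vanishes on $\cH$ and is at least $1$ on $\cH^\perp$. So $\hat\cG(t)=\cG(t)+(1-\Pi)^*(1-\Pi)$ is invertible, and on $\cH$ its inverse is that of $\cG(t)$. The feedback is
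\begin{equation}\label{e:F}
 F(t)=-\kappa\,\cB_\kappa^*\,\hat\cG(t)^{-1}.
\end{equation}
It is periodic, independent of $t$ when $V=0$, and takes values in functions supported in $K=\supp\kappa$.

\begin{lemma}\label{lem:slem}
Solutions in $\cH$ of \eqref{e:lin} with $f=F(t)w$ satisfy $\|w(t)\|_s\le C_0e^{-\mu(t-t_0)}\|w(t_0)\|_s$ for $t\ge t_0$.
\end{lemma}

\begin{proof}
This is the argument of \cite{S74}. Restrict all operators to $\cH$, and put
\[
 y=\cU(0,t)w,\qquad b(t)=\cU(0,t)\cB_\kappa,\qquad G(t)=\int_t^{t+t_2}e^{-2\mu(\tau-t)}b(\tau)b(\tau)^*d\tau .
\]
With $z=G^{-1}y$ we have $\dot y=-bb^*z$ and $\dot G\ge2\mu G-bb^*$. Hence
\[
 \tfrac{d}{dt}\langle G^{-1}y,y\rangle_s=-2\|b^*z\|_s^2-\langle\dot Gz,z\rangle_s\le-2\mu\langle G^{-1}y,y\rangle_s .
\]
Finally, $\langle G^{-1}y,y\rangle_s=\langle\cG(t)^{-1}w,w\rangle_s$ is uniformly equivalent to $\|w\|_s^2$.
\end{proof}

\subsection{The feedback in Lagrangian variables}
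Let $\cD$ be the group of volume preserving $H^s$ diffeomorphisms of $M$. Since $s>n/2+1$, the following results of \cite{EM70} are available.
\begin{itemize}
\item $\cD$ is a topological group and a smooth submanifold of the manifold of $H^s$ maps, with $T_\eta\cD=\Gamma_\eta H^s_\sigma$. Composition from the left with smooth maps is smooth.
\item The operators $\Gamma_\eta$ are invertible on $H^s$, strongly continuous in $\eta$ and locally uniformly bounded. The flow of a field in $C(I,H^s_\sigma)$ is a $C^1$ curve in $\cD$.
\item The map $(\eta,\Gamma_\eta b)\mapsto\Gamma_\eta\cQ\nabla_bb\in H^s$ is smooth on $T\cD$. It defines the geodesic spray, whose integral curves are the solutions of the Euler equations.
\end{itemize}

For a bounded operator $T$ between $H^s$ spaces write $T_\eta=\Gamma_\eta T\Gamma_\eta^{-1}$. Call $T$ \emph{regular} if $\eta\mapsto T_\eta$ is locally Lipschitz on $\cD$ in the operator norm. For families depending on real parameters we require this jointly in $\eta$ and the parameters.

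\begin{lemma}\label{lem:reg}
\begin{enumerate}[\upshape(1)]
\item Sums, products, inverses and adjoints of regular operators are regular.
\item If $T$ is regular, so is the family $T_{\var_r}$. The family $\Gamma_r\Gamma_r^*$ is regular.
\item Multiplications by smooth matrices, and $\cP$, are regular.
\item The feedback $F(t)$ is regular.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Only adjoints need an argument. Let $J_\eta=(\Gamma_\eta^{-1})^*\Gamma_\eta^{-1}$. Since $\eta$ preserves volume,
\[
 \langle J_\eta W,W'\rangle_s=\sum_{|\alpha|\le s}\langle\del_\eta^\alpha W,\del_\eta^\alpha W'\rangle,\qquad \del_\eta=(d\eta)^{-\top}\nabla .
\]
The operator $\del_\eta:H^k\to H^{k-1}$ is smooth in $\eta$ for $1\le k\le s$, because $s-1>n/2$. So $J_\eta$ is smooth in $\eta$. Now use $(T^*)_\eta=J_\eta^{-1}(T_\eta)^*J_\eta$.

(2) We have $(T_{\var_r})_\eta=T_{\var_r\circ\eta}$ and $(\Gamma_r\Gamma_r^*)_\eta=J_{\var_r\circ\eta}^{-1}J_\eta$, and $(r,\eta)\mapsto\var_r\circ\eta$ is smooth.

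(3) For a multiplication operator, $a_\eta=a\circ\eta$. For $\cP$, take a $C^1$ curve in $\cD$ with $\dot\eta=\Gamma_\eta b$, and $W\in H^s$. Then, in $H^{s-1}$,
\[
 \tfrac{d}{d\tau}\cP_\eta W=\Gamma_\eta[\nabla_b,\cP]\Gamma_\eta^{-1}W,\qquad[\nabla_b,\cP]=\cQ\nabla_b\cP-\cP\nabla_b\cQ .
\]
For $y\in H^s_\sigma$, the field $\nabla_by$ has divergence $\operatorname{tr}(\nabla b\,\nabla y)\in H^{s-1}$. Its normal trace is $-y\cdot\nabla_b\mathbf n\in H^{s-1/2}(\del M)$, where $\mathbf n$ is the unit normal. For a gradient $y\in H^s$, the curl of $\nabla_by$ is bilinear in $\nabla b$ and $\nabla y$, and so lies in $H^{s-1}$. Regularity for the Neumann problem and \eqref{e:divcurl} give
\[
 \|[\nabla_b,\cP]w\|_s\le C\|b\|_s\|w\|_s .
\]
Integrating along segments in a chart of $\cD$ proves the claim.

(4) By (1) and (3), $\cK(t)$, $\cB_\kappa$ and $\Pi$ are regular. Write $\cU(t,\tau)=\cY(t,\tau)\Gamma_{\tau-t}$. Then
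\[
 \del_\tau\cY_\eta=-\cY_\eta\,\cK(\tau)_{\var_{\tau-t}\circ\eta},\qquad\cY(t,t)=1,
\]
so $\cY$ is regular by Gronwall's inequality. With $r=\tau-t$, the integrand of $\cG(t)$ is
\[
 e^{-2\mu r}\,\cY\,(\cB_\kappa\cB_\kappa^*)_{\var_r}\,\Gamma_r\Gamma_r^*\,\cY^* .
\]
This is regular by (1) and (2). Hence so are $\cG$, $\hat\cG^{-1}$ and $F$.
\end{proof}

\subsection{The nonlinear closed loop}

\begin{theorem}\label{thm:nl}
Every controllable pair $(A,V)$ is stabilizing, with the feedback \eqref{e:F}.
\end{theorem}

\begin{proof}
Put $\cM(t)=\cK(t)+\cB F(t)$, which is regular. Let $\eta$ be the flow of $u$ with $\eta(t_0)=\mathrm{id}$, and let $W=\Gamma_\eta w$, with velocity component $W^1$. The closed loop \eqref{e:nl} becomes
\begin{equation}\label{e:ode}
 \dot\eta=u_e\circ\eta+W^1,\qquad\dot W=\cM(t)_\eta W+\Gamma_\eta\cN(\Gamma_\eta^{-1}W).
\end{equation}
In the variables $(\eta,\dot\eta,q\circ\eta)\in T\cD\times H^s$, this is the geodesic spray plus a vertical term, coupled to an equation for $q\circ\eta$. By Lemma~\ref{lem:reg} and the smoothness of the spray, it is a locally Lipschitz ordinary differential equation. Its solutions correspond to the solutions $w\in C(I,\cH)$ of the closed loop. This gives local existence and uniqueness. The last term in \eqref{e:ode} is $O(\|W\|_s^2)$, locally uniformly in $\eta$.

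Choose $t_3\in2\pi\mathbb N$ with $C_0e^{-\mu t_3}\le\frac12e^{-\lam t_3}$. The curve $(\var_{t-t_0},0)$ solves \eqref{e:ode}. By Lipschitz dependence on initial data, for small $\|w_0\|_s$ the solution exists on $[t_0,t_0+t_3]$, and there
\begin{equation}\label{e:lip}
 \|\eta-\var_{t-t_0}\|_s+\|W\|_s\le C\|w_0\|_s .
\end{equation}
By periodicity the constants are uniform in $t_0$.

Let $\bar w$ solve the linear closed loop with the same initial value. Then $\bar W=\Gamma_{t-t_0}\bar w$ satisfies $\del_t\bar W=\cM(t)_{\var_{t-t_0}}\bar W$. Regularity of $\cM$, \eqref{e:lip} and Gronwall's inequality give $\|W-\bar W\|_s\le C\|w_0\|_s^2$. Since $J_\eta$ is locally Lipschitz,
\[
 \|w\|_s^2=\langle J_\eta W,W\rangle_s=\langle J_{\var_{t-t_0}}\bar W,\bar W\rangle_s+O(\|w_0\|_s^3)=\|\bar w\|_s^2+O(\|w_0\|_s^3).
\]
By Lemma~\ref{lem:slem}, $\|w(t_0+t_3)\|_s\le e^{-\lam t_3}\|w_0\|_s$ for small $\|w_0\|_s$. Restart at $t_0+t_3$ with $\eta=\mathrm{id}$, and iterate. This proves global existence and \eqref{e:decay}.
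\end{proof}

\section{Obstructions to stabilization}\label{sec:nec}

\begin{proposition}\label{prop:nec}
Suppose that a pair $(A,V)$ has the property stated in Theorem~\ref{thm:A}\textup{(3)}. Then \textup{(G)} holds. If $V=0$, then \textup{(Z)} holds as well.
\end{proposition}

\begin{proof}
Suppose that the streamline through $x$ misses $O$. Take $w_0=(0,\delta)$, with a small constant $\delta>0$, and fix $t_1>0$. For small $\delta$, by \eqref{e:decay}, the particle starting at $x$ stays outside $K$ up to time $t_1$, and so keeps its charge. Then $\delta\le\sup|q(t_1)|\le C'e^{-\lam t_1}\delta$ with $C'$ independent of $t_1$. This is false for large $t_1$, so (G) holds.

Now let $V=0$, and suppose that (Z) fails at $x_0\in Z$. Put $S_0=S(x_0)$ and fix $t_1>0$.

\emph{Step 1: an uncontrolled polarization.} We claim that there are orthogonal unit vectors $e,k_0$ and $\sigma\in\R$ such that, with $k(t)=e^{-tS_0^\top}k_0$,
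\begin{equation}\label{e:pol}
 S_0e=\sigma e,\quad e\cdot\nabla h(x_0)=0,\quad\Om(x_0)e\in\R k(t),\quad|k(t_1)|^s\ge e^{\sigma t_1}.
\end{equation}
If $S_0e=\sigma e$, then $e^\perp$ is invariant under $S_0^\top$, and $e\cdot\nabla h(x_0)=\sigma\,e\cdot A(x_0)$.

First let $S_0$ be singular, and take $\sigma=0$ and $e\in\ker S_0$. If $n=3$ and $\curl u_e(x_0)\neq0$, choose $e$ parallel to this vector, which Lemma~\ref{lem:P}(3) permits. Then $\Om(x_0)e=0$ for $n=3$, while for $n=2$ we have $\Om(x_0)e\in e^\perp=\R k(t)$. As $S_0$ is trace free, $e^{-t_1S_0^\top}$ has determinant $1$ on $e^\perp$. So some unit vector $k_0\in e^\perp$ has $|k(t_1)|\ge1$.

Next let $S_0$ be invertible with a repeated eigenvalue. Then $n=3$, and $S_0$ is symmetric by Lemma~\ref{lem:P}(3). Its eigenvalues are $\sigma,\sigma,-2\sigma$ with $\sigma\ne0$. Choose $e$ in the $\sigma$-eigenspace and orthogonal to $A(x_0)$. Choose $k_0\perp e$ to be an eigenvector for the negative one of $\sigma$ and $-2\sigma$. Then $|k(t_1)|\ge e^{|\sigma|t_1}$, and \eqref{e:pol} holds.

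\emph{Step 2: a test inequality.} Let $z_0\ne0$ be smooth, divergence free and compactly supported in $M^\circ$. Let $z(t)=\Gamma_{-t}(d\var_t\,z_0)$ be its push-forward. Consider the solution provided by the hypothesis for $w_0=(\eps'z_0/\|z_0\|_s,0)$, with small $\eps'>0$. It satisfies \eqref{e:mom} up to the terms $\nabla_vv$, $q\,v\times B$ and $(\nabla_vq)A$, which are $O(\eps'^2)$ in $L^2$. Therefore
\[
 \tfrac{d}{dt}\langle v+qA,z\rangle=\langle v,\cP\Om z\rangle+\langle q,z\cdot\nabla h\rangle+O(\eps'^2).
\]
Let $\|y\|_{-s}=\sup\{|\langle y,w\rangle|:\|w\|_s\le1\}$, and note that $\cP$ is bounded for this norm. Integrate, use \eqref{e:decay}, divide by $\eps'$ and let $\eps'\to0$. We obtain
\begin{equation}\label{e:test}
 \frac{\|z_0\|_0^2}{\|z_0\|_s}\le C_1e^{-\lam t_1}\|z(t_1)\|_{-s}+C_1\int_0^{t_1}\big(\|\cP\Om z\|_{-s}+\|z\cdot\nabla h\|_{-s}\big)dt,
\end{equation}
with $C_1$ independent of $t_1$ and $z_0$.

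\emph{Step 3: wave packets.} Let $a\in C_c^\infty(M^\circ)$ be supported within distance $\delta$ of $x_0$, with $\|a\|_0=1$. Put
\[
 z_0=N^{-1}\dv\big(a\sin(Nk_0\cdot x)\,(ek_0^\top-k_0e^\top)\big),
\]
where the divergence is taken row by row. The matrix is antisymmetric, so $\dv z_0=0$. We have
\[
 z(t)=b_t\cos(N\theta_t)+N^{-1}b_t'\sin(N\theta_t),
\]
where $\theta_t=k_0\cdot\var_{-t}$, $b_t=\Gamma_{-t}(a\,d\var_te)$, and $b_t'$ is smooth, compactly supported and independent of $N$. As $N\to\infty$, $N^s$ times the left side of \eqref{e:test} has a limit which is at least $1/\sqrt2$.

If $b\in C_c^\infty(M^\circ)$ and $\nabla\theta\ne0$ on $\supp b$, then
\begin{equation}\label{e:wkb}
 \limsup_{N\to\infty}N^s\|be^{iN\theta}\|_{-s}\le C_s\big\||\nabla\theta|^{-s}b\big\|_0 .
\end{equation}
Indeed, integrate by parts $s$ times against a test function, and once more in those terms where it carries fewer than $s$ derivatives.

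For $0\le t\le t_1$ we have $d\var_t=e^{tS_0}+O(\delta)$ on $\supp a$, and $\nabla\theta_t=k(t)+O(\delta)$ on $\var_t(\supp a)$. By \eqref{e:pol}, with errors measured in $L^2$,
\[
 \|b_t\|_0=e^{\sigma t}+O(\delta),\qquad b_t\cdot\nabla h=O(\delta),\qquad\Om b_t=c_t\nabla\theta_t+O(\delta),
\]
where the scalar $c_t$ is a multiple of $\Gamma_{-t}a$. Moreover
\[
 \cP\big(c_t\cos(N\theta_t)\nabla\theta_t\big)=-N^{-1}\cP\big(\sin(N\theta_t)\nabla c_t\big).
\]
Multiply \eqref{e:test} by $N^s$ and apply \eqref{e:wkb}, which is uniform in $t\in[0,t_1]$. Let $N\to\infty$ and then $\delta\to0$. This yields
\[
 1/\sqrt2\le C_1C_se^{-\lam t_1}e^{\sigma t_1}|k(t_1)|^{-s}\le C_1C_se^{-\lam t_1},
\]
which is false for large $t_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Clearly (2) implies (3), and (3) implies (1) by Proposition~\ref{prop:nec}. Assume (1). At each of the finitely many points of $Z\subset O$, the matrix $S^\top$ is invertible and its cyclic vectors are dense in $\R^n$. So any potential can be brought into case (I) by an arbitrarily small modification in $O$. Proposition~\ref{prop:con}, with $\ell$ arbitrary, then shows that controllable potentials are dense in $C^\infty$, with modifications supported in $O$. They form an open set, and they are stabilizing by Theorem~\ref{thm:nl}.
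\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Use case (II) of Proposition~\ref{prop:con} in the same way. Starting from $V_0=0$ gives a potential supported in $O$. The converse is the first part of Proposition~\ref{prop:nec}.
\end{proof}

\begin{remark}[Uncharged fluids]
In case (II), Proposition~\ref{prop:aux} says that the linearized Euler equation is exactly controllable by a vector force supported in $O$. Section~\ref{sec:fb} applies unchanged with $\cH=H^s_\sigma$ and $\cB=\cP$. Hence, under (G) alone, every smooth steady Euler flow is locally stabilized at any rate by a stationary linear feedback force supported in $O$.
\end{remark}

\begin{remark}[Self-consistent electric field]
Both theorems remain true if the Coulomb force $q\nabla\Delta^{-1}q$ of the fluid on itself is added to \eqref{e:sys}. Here $\Delta^{-1}$ is the Dirichlet inverse, or acts on $q$ minus its mean if $\del M$ is empty. This force is quadratic, so it affects neither the linearization nor Section~\ref{sec:nec}. The operator $\nabla\Delta^{-1}$ is smoothing. Its commutator with $\nabla_b$ is therefore bounded on $H^s$ by $C\|b\|_s$, and it is regular by the proof of Lemma~\ref{lem:reg}(3). The full Euler-Maxwell system is not treated here.
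\end{remark}

\section{Shear flow and other examples}\label{sec:ex}

\subsection{Shear flow without stagnation points}
Let $u_e=U_0(y)\,e_x$ with $U_0>0$, in a periodic channel or pipe of any length, where $y$ ranges over the cross-section. Every streamline meets the slab $O=\{x_1<x<x_2\}$. By Theorem~\ref{thm:A} the flow is stabilized at any rate by a static field and a charge control which are both confined to this slab. The slab may be arbitrarily thin, and the profile may have any number of inflection points. The same holds, with a thin wedge, for every nowhere vanishing circular flow between two coaxial cylinders that are periodic along the axis. This includes the centrifugally unstable ones.

\subsection{Shear flow with a stagnation line}
The example of \cite{H21} is $u_e=\cos y\;e_x$ in a periodic channel of width $Y\pi$, and it is treated there for $\frac12\le Y<1$. This flow vanishes on the line $y=\pi/2$, so (Z) fails. By Theorem~\ref{thm:A}, no control in a static magnetic field can give the decay \eqref{e:decay} for it. Theorem~\ref{thm:B} gives this decay, at any rate, for every length and every width. One may take for $O$ the union of a thin slab and a neighbourhood of the stagnation lines.

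\subsection{Cellular and ABC flows}
For $n=2$, condition (Z) says that the local stream functions are Morse functions. Theorem~\ref{thm:A} thus applies to the cellular flow with stream function $\sin x\sin y$ on the torus, for any $O$ satisfying (G). For $n=3$ it applies to all ABC flows without stagnation points. The symmetric ABC flow
\[
 u_e=(\sin z+\cos y,\ \sin x+\cos z,\ \sin y+\cos x)
\]
vanishes at $x=y=z=3\pi/4$, where $S$ has the eigenvalues $-\sqrt2$, $1/\sqrt2$, $1/\sqrt2$. The zero is non-degenerate, but the double eigenvalue excludes exponential stabilization in a static magnetic field. An alternating electric field achieves it.

\section{Appendix: a Carleman estimate}

Estimates of the following kind are well known; see \cite{IP03}. We recall the derivation of the local version used in Section~\ref{sec:uc}. All norms are $L^2$ norms.

\begin{lemma}\label{lem:carl}
Let $\psi$ be smooth with $\nabla\psi\ne0$ on the closure of a ball $W_1\subset\R^n$, and let $K_1\subset W_1$ be compact. For sufficiently large $\gamma$ and $\Phi=e^{\gamma\psi}$ there are $C,\tau_0$ such that the following holds. If $p\in H^1$ and $X,g\in L^2$ are supported in $K_1$ and $\Delta p=\dv X+g$, then for $\tau\ge\tau_0$
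\[
 \|e^{\tau\Phi}\nabla p\|\le C\tau^{1/2}\|e^{\tau\Phi}X\|+C\tau^{-1/2}\|e^{\tau\Phi}g\| .
\]
\end{lemma}

\begin{proof}
Extend $\Phi$ from $W_1$ to a smooth compactly supported function on $\R^n$. Put $P=e^{\tau\Phi}\Delta e^{-\tau\Phi}$ and $\Lambda=(\tau^2-\Delta)^{1/2}$. The classical Carleman estimate (\cite[Ch.~VIII]{Ho63}) states that, for large $\gamma$ and then large $\tau$,
\[
 \tau^{-1/2}\|\Lambda^2Y\|\le C\|PY\|,\qquad Y\in H^2,\quad\supp Y\subset W_1 .
\]
Apply it to $Y=\vartheta\Lambda^{-1}y$, where $y=e^{\tau\Phi}p$ and $\vartheta\in C_c^\infty(W_1)$ equals $1$ near $K_1$. By the pseudodifferential calculus with parameter $\tau$, the operators $[P,\vartheta\Lambda^{-1}]$ and $\Lambda^2(1-\vartheta)\Lambda^{-1}$ are bounded on $L^2$ functions supported in $K_1$, uniformly in $\tau$. Hence
\[
 \tau^{-1/2}\|\Lambda y\|\le C\|\Lambda^{-1}Py\|+C\|y\| .
\]
The last term is absorbed, since $\|y\|\le\tau^{-1}\|\Lambda y\|$. To conclude, use $\|e^{\tau\Phi}\nabla p\|\le C\|\Lambda y\|$ and $\|\Lambda^{-1}Py\|\le C\|e^{\tau\Phi}X\|+\tau^{-1}\|e^{\tau\Phi}g\|$.
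\end{proof}

\end{document}
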